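\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{prop*}[thm*]{Proposition}
\theoremstyle{remark}
\newtheorem{remark*}[thm*]{Remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Vo}{\mathcal{V}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Sf}{\mathrm{Sf}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sign}{\mathrm{sign}}
\renewcommand{\epsilon}{\varepsilon}

\title[Spectral flow through the Landau levels]{Spectral flow of exterior Landau-Robin hamiltonians through the Landau levels}
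\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the coarsest vector space topology on the Robin data for which exterior Landau-Robin hamiltonians in $\R^{2d}$ are gap continuous, and we extend their spectral flow to the Landau levels. When the Robin data increase by a large constant $\gamma$, the flow through a fixed point of a spectral gap stays bounded, while the flow through a Landau level has the exact order $\gamma^d$. For every smooth obstacle we compute the transition between these regimes in terms of the Levi form and the pluripotential equilibrium measure. At the Landau level itself we find the leading coefficient for generic obstacles and for all polynomially convex ones. In the plane the remainder is bounded.
\end{abstract}

\maketitle

\section*{Introduction}

This paper counts the eigenvalues of an exterior Landau hamiltonian that cross a Landau level when a Robin condition is deformed towards the Dirichlet condition. Outside a compact obstacle, the Dirichlet eigenvalues accumulate at the Landau levels from above \cite{PR}, whereas the Neumann and Robin eigenvalues accumulate from below \cite{Pe,GKP}. The question is how fast one kind of cluster turns into the other.

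Goffeng and Schrohe \cite{GS} proposed to study this question by spectral flow. They proved that the hamiltonian is gap continuous in its Robin data, which defines the flow through every point outside the Landau levels, and they stated a Weyl law for this flow. Later work on magnetic Robin problems, such as \cite{FLRV,HKN}, concerns asymptotics in the field strength. We know of no earlier count of the crossings at a Landau level, apart from the computation for the disc in \cite[Section 3.2]{GS}.

We give the optimal form of the continuity theorem of \cite{GS}, define the flow for all real energies, and compute its asymptotics at and near the Landau levels. The answer is governed by the complex geometry of the obstacle.

\subsection{Setup}

Let $b>0$, $A=\frac b2(-x_2,x_1,\ldots,-x_{2d},x_{2d-1})$ and $L=-(\nabla+iA)^2$. The spectrum $\sigma_L$ of $L$ on $L^2(\R^{2d})$ consists of the Landau levels $\Lambda_q=2b(q-1)+bd$, $q\geq1$. We set
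$$m_q:=\binom{q+d-2}{d-1}.$$
Let $K$ be the closure of a non-empty bounded open set with smooth boundary $\Sigma$, and let $\Omega=\R^{2d}\setminus K$. Neither set has to be connected. We write $H^s=H^s(\Sigma)$, and $\gamma_\Sigma$ for the trace operator.

Our space of Robin data is the real Banach space $\Ro$ of compact symmetric operators $H^{1/2}\to H^{-1/2}$. It contains the bounded self-adjoint operators on $L^2(\Sigma)$ and the symmetric pseudo-differential operators of order less than $1$. For $\tau\in\Ro$, the operator $L_\tau$ is defined by the form
$$\mathfrak q_\tau[u]=\int_\Omega|(\nabla+iA)u|^2\rd V+\langle\tau\gamma_\Sigma u,\gamma_\Sigma u\rangle$$
on $H^1_A(\Omega)=\{u\in L^2(\Omega):(\nabla+iA)u\in L^2\}$. The spectrum of the Dirichlet realization in $\Omega$ is denoted by $\sigma_D$. Its essential part is $\sigma_L$, see \cite{PR}. The space $\mathcal{CF}^{s.a.}$ of self-adjoint Fredholm operators in $L^2(\Omega)$ carries the gap metric $\|(T_1+i)^{-1}-(T_2+i)^{-1}\|$. We use the spectral flow of \cite{BLP}, in which a zero eigenvalue is counted with the positive ones.

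We identify $\R^{2d}$ with $\C^d$ by $z_j=x_{2j-1}-ix_{2j}$. Let $\rho$ be the signed distance to $\Sigma$, positive in $\Omega$, and put $K_t=\{\rho\leq t\}$. Polynomial hulls are denoted by a hat, and $\hat K_-:=\bigcup_{t<0}\hat K_t$. Let $\ell_1,\ldots,\ell_{d-1}$ be the eigenvalues of the Levi form $(2\partial_{z_j}\partial_{\bar z_l}\rho)$ on the complex tangent spaces of $\Sigma$. The \emph{Levi measure} is
$$\rd\omega:=\frac{(d-1)!}{2\pi^d}\,(\ell_1)_+\cdots(\ell_{d-1})_+\,\rd S.$$
For $d=1$ it is arc length divided by $2\pi$.

Let $\mathcal L$ be the class of plurisubharmonic functions $\psi\leq\log^+|z|+O(1)$ on $\C^d$. Put $V_K=\sup\{\psi\in\mathcal L:\psi\leq0\text{ on }K\}$ and $\MA(\psi)=(\frac i\pi\partial\bar\partial\psi)^d$. The equilibrium measure of $K$ is the probability measure $\MA(V_K)$. By Proposition \ref{density} below, there is a bounded function $\theta\geq0$ on $\Sigma$ with
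$$\MA(V_K)=\theta^d\omega.$$
We call $K$ \emph{stable} if $\theta>0$ holds $\omega$-almost everywhere on $\Sigma\setminus\hat K_-$.

\subsection{Main results}

The first theorem settles for which linear topologies gap continuity holds.

\begin{thm*}
\label{gapthm}
For $\mu\in\R\setminus\sigma_L$, the mapping $\Ro\to\mathcal{CF}^{s.a.}$, $\tau\mapsto L_\tau-\mu$, is locally Lipschitz. Its restriction to a linear subspace of $\Ro$ equipped with a vector space topology is continuous if and only if that topology is at least as fine as the norm topology of $\Bo(H^{1/2},H^{-1/2})$.
\end{thm*}

\begin{remark*}
In \cite[Theorem 1]{GS}, continuity is proved on $\Psi^0(\Sigma)^{s.a.}$ for the norm of $\Bo(H^{3/2},H^{1/2})$. By duality and interpolation, that norm dominates ours on symmetric operators. The sufficiency part of Theorem \ref{gapthm} is form perturbation theory. Robin data in $\Ro$ were used on bounded domains by Gesztesy and Mitrea \cite{GM}.
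\end{remark*}

\begin{cor*}
\label{sfcor}
For a continuous path $(\tau_t)$ in $\Ro$ and $\mu\in\R\setminus\sigma_L$, the flow $\mathrm{sf}(L_{\tau_t}-\mu)$ is defined and depends on the path only through its end-points. It is constant for $\mu$ in some interval $(\Lambda_q,\Lambda_q+\epsilon_0)$.
\end{cor*}

We define $\mathrm{sf}(L_{\tau_t}-\Lambda_q)$ to be this constant value. In the asymptotic results, $\tau$ is a fixed bounded self-adjoint operator on $L^2(\Sigma)$, and
$$\Sf(\gamma,\mu):=\mathrm{sf}(L_{\tau+t}-\mu)_{t\in[0,\gamma]},\qquad\gamma>0,\ \mu\in\R.$$

\begin{prop*}
\label{fixedmu}
For fixed $\mu\in\R\setminus\sigma_L$, the flow $\Sf(\gamma,\mu)$ is bounded in $\gamma$. With $B^*\Sigma$ the unit coball bundle, the decreasing path satisfies
$$\mathrm{sf}(L_{\tau-t}-\mu)_{t\in[0,\gamma]}=-\frac{\mathrm{vol}(B^*\Sigma)}{(2\pi)^{2d-1}}\gamma^{2d-1}+O(\gamma^{2d-2})\quad\text{as }\gamma\to\infty.$$
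\end{prop*}

\begin{remark*}
This corrects Theorem 8 in the arXiv version of \cite{GS}, where growth of order $\gamma^{2d-1}$ is stated for $\Sf(\gamma,\mu)$. That cannot hold, since $\Sf(\gamma,\mu)=0$ for $\mu<\inf\sigma(L_\tau)$. So the passage to the Dirichlet condition is invisible at a fixed point of a gap, and $\mu$ has to approach a Landau level.
\end{remark*}

The next two theorems are the main results of the paper.

\begin{thm*}
\label{transthm}
Let $q\geq1$. Let $\gamma\to\infty$ and $0\neq\epsilon\to0$, and put $k=\frac{|\log|\epsilon||}{\log|\log|\epsilon||}$. Then
\begin{equation}
\label{translaw}
\Sf(\gamma,\Lambda_q+\epsilon)=(1+o(1))\,\frac{m_q}{d!}\int_\Sigma\min(\gamma,k\theta)^d\,\rd\omega
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $k=O(\gamma)$, with $K$ and the sign of $\epsilon$ arbitrary;
\item $K$ is stable and $\epsilon>0$, with no relation between $\epsilon$ and $\gamma$.
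\end{enumerate}
\end{thm*}

\begin{thm*}
\label{levelthm}
For every $K$ and every $q\geq1$,
\begin{equation}
\label{levelbounds}
0<\omega(\{\theta>0\})\leq\liminf_{\gamma\to\infty}\frac{\Sf(\gamma,\Lambda_q)}{m_q\gamma^d/d!}\leq\limsup_{\gamma\to\infty}\frac{\Sf(\gamma,\Lambda_q)}{m_q\gamma^d/d!}\leq\omega(\Sigma\setminus\hat K_-).
\end{equation}
In particular, if $K$ is stable then
$$\Sf(\gamma,\Lambda_q)=\frac{m_q}{d!}\,\omega(\Sigma\setminus\hat K_-)\,\gamma^d+o(\gamma^d).$$
Moreover:
\begin{enumerate}
\item For any $K$, the obstacle $K_t$ is stable for all but countably many $t$ near $0$.
\item If $K$ is polynomially convex, then it is stable and $\Sigma\setminus\hat K_-=\Sigma$.
\item If $d=1$, then $K$ is stable and
$$\Sf(\gamma,\Lambda_q)=\frac{\mathrm{length}(\partial\hat K)}{2\pi}\,\gamma+O(1).$$
\end{enumerate}
\end{thm*}

\begin{remark*}
For $\gamma\geq k\sup\theta$, the main term of \eqref{translaw} is $m_qk^d/d!$. This is the size of the part of a cluster at distance more than $|\epsilon|$ from $\Lambda_q$, compare \cite{RW,MR,Pe,GKP}. Thus that part has moved through $\Lambda_q+\epsilon$, to leading order, by the time $\gamma=k\sup\theta$.
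\end{remark*}

\begin{remark*}
For $d\geq2$, the assumption $\epsilon>0$ in Theorem \ref{transthm}(2) is needed even for the ball, see Remark \ref{ball}. For an obstacle that is not stable, \eqref{levelbounds} gives the exact order of growth, but we do not know whether the limit exists.
\end{remark*}

The proofs reduce the flow to counting polynomials of degree at most $k$ whose boundary values have frequency at most $\gamma$. For strictly pseudoconvex boundaries and without the degree constraint, the Levi measure is familiar from the Weyl law of Boutet de Monvel and Guillemin \cite{BG}. Their calculus does not apply to general obstacles. We combine instead Almgren's frequency function, in the form due to Garofalo and Lin \cite{GL}, with Berman's theorem on weighted polynomials \cite{Be1}. A description of equilibrium measures by a slope function, for a class of pseudoconcave domains, appears in \cite{Be2}.

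\section{Operators and measures associated with the boundary}

In this section we collect the three tools used later: a model for the Dirichlet-to-Neumann operator near a Landau level, a criterion for low and high frequency, and a formula for the equilibrium measure. We fix $q$. We also fix $s_0>0$ such that $(y,t)\mapsto y+t\nu(y)$, where $\nu=\nabla\rho$, gives smooth normal coordinates on $\{|\rho|\leq3s_0\}$.

\subsection{Dirichlet-to-Neumann and single layer operators}

Put $Q_j=2\partial_{\bar z_j}+\frac b2z_j$. Then $L=\sum_jQ_j^*Q_j+bd$ and $[Q_j,Q_l^*]=2b\delta_{jl}$. Let $\Fo$ be the space of entire maps $p=(p_\alpha)_{|\alpha|=q-1}:\C^d\to\C^{m_q}$ with $\|p\|_\Fo^2=\int|p|^2\e^{-b|z|^2/2}\rd V<\infty$. With $c_\alpha=((2b)^{q-1}\alpha!)^{-1/2}$, the formulas
\begin{equation}
\label{Jdef}
Jp=\sum_\alpha c_\alpha(Q^*)^\alpha\big(p_\alpha\e^{-b|z|^2/4}\big),\qquad p_\alpha=c_\alpha\e^{b|z|^2/4}Q^\alpha Jp
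\end{equation}
give the usual unitary $J:\Fo\to\ker(L-\Lambda_q)$ and its inverse. The operator $W:=\gamma_\Sigma J$ is compact from $\Fo$ to every $H^s$.

Let $X$ be $\Omega$ or (the interior of) $K$, and let $L_D^X$ be the Dirichlet realization in $X$. For real $\mu\notin\sigma(L^X_D)$, let $M_X(\mu):H^{1/2}\to H^{-1/2}$ be the magnetic Dirichlet-to-Neumann operator of $L-\mu$, taken with the normal pointing out of $X$. The operator $M_X(-1)$ is a positive invertible classical pseudo-differential operator with principal symbol $|\xi|$, see \cite[Chapter 12, Appendix C]{Ta} and \cite[Section 3]{GKP}. The Poisson operator $\mathcal K_X$ of $L+1$ is bounded from $L^2(\Sigma)$ to $L^2(X)$, and Green's formula gives
$$M_X(\mu)=M_X(-1)-(\mu+1)\mathcal K_X^*\big(1+(\mu+1)(L_D^X-\mu)^{-1}\big)\mathcal K_X.$$
In operator identities, $O(1)$ denotes a uniformly bounded self-adjoint operator on $L^2(\Sigma)$, and $\Fin$ a symmetric operator of uniformly bounded rank. Put $D_0=(1-\Delta_\Sigma)^{1/2}$. Splitting off finitely many Dirichlet eigenvalues, we obtain
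\begin{equation}
\label{dtn}
M_X(\mu)=D_0+O(1)+\Fin.
\end{equation}
This is uniform for $\mu$ in a compact set, which has to be disjoint from $\sigma_L$ when $X=\Omega$.

We call $\mu\in\R$ \emph{generic} if it lies outside the countable set $\sigma_D\cup\sigma(L_D^K)$.

\begin{lem}
\label{model}
For generic $\mu=\Lambda_q+\epsilon$ with $|\epsilon|\leq b$, there is a self-adjoint operator $D=D(\mu)$ satisfying
\begin{equation}
\label{Dprop}
D=D_0+O(1),\qquad C^{-1}D_0\leq D\leq CD_0,
\end{equation}
with the following property. If $Y:=(2D)^{1/2}W$, then $Z:=\epsilon-Y^*Y$ is invertible on $\Fo$, and
$$M_\Omega(\mu)=\tilde M+O(1)+\Fin,\qquad\tilde M:=D+(2D)^{1/2}YZ^{-1}Y^*(2D)^{1/2}.$$
All bounds are independent of $\epsilon$.
\end{lem}

\begin{proof}
Let $S(\mu)=\gamma_\Sigma(L-\mu)^{-1}\gamma_\Sigma^*$. Gluing the interior and exterior solutions with trace $f$ gives a function $u$ with $(L-\mu)u=\gamma_\Sigma^*(M_\Omega+M_K)f$. Together with symmetry, this shows that $S(\mu)^{-1}=M_\Omega(\mu)+M_K(\mu)$. We use twice the identity
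\begin{equation}
\label{alg}
D_0(D_0+B)^{-1}D_0=D_0-B+B(D_0+B)^{-1}B.
\end{equation}
First, it gives $D_0S(-1)D_0=\frac12D_0+O(1)$. By the spectral theorem,
$$S(\mu)+\epsilon^{-1}WW^*-S(-1)=\gamma_\Sigma(L+1)^{-1}g_\mu(L)(L+1)^{-1}\gamma_\Sigma^*,$$
with $g_\mu$ uniformly bounded on $\sigma_L$. Since $D_0\gamma_\Sigma(L+1)^{-1}$ is bounded,
$$S(\mu)=\tfrac12D_0^{-1}(D_0+B_\mu)D_0^{-1}-\epsilon^{-1}WW^*,\qquad B_\mu=B_\mu^*,\quad\|B_\mu\|\leq C_0.$$
Let $F=c\,1_{[0,2C_0]}(D_0)$ with $c\in[C_0,2C_0]$, so that $D_0+B_\mu+F\geq D_0/2$. As $S(\mu)$ is invertible and $F$ has finite rank, the operator $\tilde S=S(\mu)+\frac12D_0^{-1}FD_0^{-1}$ is invertible for all but finitely many $c$. Fix such a $c$ and set $D=D_0(D_0+B_\mu+F)^{-1}D_0$. Then \eqref{Dprop} holds by \eqref{alg}, and
$$\tilde S=(2D)^{-1/2}(1-\epsilon^{-1}YY^*)(2D)^{-1/2}.$$
Hence $Z$ is invertible and $\tilde S^{-1}=\tilde M+D$. Finally, $S(\mu)^{-1}=\tilde S^{-1}+\Fin$ and $M_K(\mu)=D+O(1)+\Fin$.
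\end{proof}

\subsection{Boundary values of a Landau level}

From now on, $D$ is any of the operators from Lemma \ref{model}. All estimates are uniform in this choice. For $p\in\Fo$ we write $u=Jp$, $f=Wp$ and $\|p\|_t=\sup_{K_t}|p|$. Using the norm of $L^2(\Sigma)$, we say that $p$ is
$$\text{\emph{$\lambda$-low} if }\ \|Df\|^2\leq\lambda\langle Df,f\rangle,\qquad\text{\emph{$\lambda$-high} if }\ \langle Df,f\rangle\geq\lambda\|f\|^2.$$
Let $\Fo_0\subseteq\Fo$ be the subspace of finite codimension on which $u|_K\perp\ker(L^K_D-\Lambda_q)$. In $K$ we have $u=\mathcal K_Kf+(\Lambda_q+1)(L_D^K+1)^{-1}u$. The Fredholm alternative and elliptic regularity therefore give
\begin{equation}
\label{F0}
\|u\|_{L^2(K)}+\|\partial_\nu u-Df\|\leq C\|f\|,\qquad p\in\Fo_0.
\end{equation}
The next lemma reads off the frequency of $f$ from the growth of $p$.

\begin{lem}
\label{freq}
For $\delta\in(0,1)$ there are $\sigma\in(0,s_0/2]$ and a subspace $\Fo_\delta\subseteq\Fo_0$ of finite codimension such that the following holds for $h>0$, $\lambda\geq\lambda_0(\delta,h)$ and $p\in\Fo_\delta$.
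\begin{enumerate}
\item If $\|p\|_{t+h}\leq\e^{\lambda h}\|p\|_t$ for some $t\in[0,\sigma-h]$, then $p$ is $(1+\delta)\lambda$-low.
\item If $\|p\|_{t+h}\geq\e^{\lambda h}\|p\|_t$ for some $t\in[-\sigma,-2h]$, then $p$ is $(1-\delta)\lambda$-high.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta>0$ be small compared with $\delta$, and put $\sigma=\min(\eta,s_0/2)$. Constants $C$ are independent of $\eta$ and $h$, while $C_h$ may depend on both. Let $U$ be either $u$ or the vector $(u,\nabla u)$. In both cases $|\Delta U|\leq C(|U|+|\nabla U|)$ on $K_{s_0}$.

Define $\Fo_\delta\subseteq\Fo_0$ by requiring that $(u,\nabla u)$ has mean zero on each cube of a grid of mesh $l$ that meets $K_{s_0}$. Apply Poincar\'e's inequality on the cubes contained in $K_t$, and the trace theorem on the remaining boundary layer of width $O(l)$. This gives $\|U\|^2_{L^2(K_t)}\leq Cl\|U\|^2_{H^1(K_t)}$. For $l$ small we thus have
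\begin{equation}
\label{poinc}
\|U\|_{L^2(K_t)}\leq\eta\|\nabla U\|_{L^2(K_t)},\qquad|t|\leq s_0.
\end{equation}

Let $p\neq0$ and put
$$H=\int_{\partial K_t}|U|^2,\qquad I=\mathrm{Re}\int_{\partial K_t}\bar U\cdot\partial_\nu U,\qquad E=\int_{K_t}|\nabla U|^2,\qquad N=\frac IH.$$
Green's formula and \eqref{poinc} give $I=(1+O(\eta))E>0$. Moreover,
\begin{equation}
\label{logH}
(\log H)'=2N+O(1),\qquad E'=2\int_{\partial K_t}|\partial_\nu U|^2+O(E).
\end{equation}
The second formula is Rellich's identity for a smooth vector field extending $\nu$. Define $x\geq0$ by $x^2H=\int_{\partial K_t}|\partial_\nu U|^2$, so that $x\geq N$. From $I'\geq E'-C(H+\sqrt{HE'})$ we get
$$N'\geq2(x^2-N^2)-C(1+x)\geq2(x-N)^2-C(x-N)-C(1+N).$$
Hence $N'\geq-C(1+N)$, and therefore
\begin{equation}
\label{mono}
N(t)\leq(1+C\eta)N(t')+C,\qquad-2\sigma\leq t\leq t'\leq\sigma.
\end{equation}

Next we compare $H$ with the supremum norms of $p$. Since $H'\geq E-CH$ and $E$ increases, $E(t+\eta h/2)\leq C_hH(t+\eta h)$. Both formulas in \eqref{Jdef} involve only differential operators. So Cauchy's estimates, interior elliptic estimates and \eqref{poinc} yield
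\begin{equation}
\label{comp}
H(t)\leq C_h\|p\|^2_{t+\eta h},\qquad\|p\|_t^2\leq C_hH(t+\eta h).
\end{equation}

In case (2), take $U=u$. By \eqref{comp}, $H(t+h+\eta h)\geq C_h^{-1}\e^{2\lambda h}H(t-\eta h)$. For large $\lambda$, \eqref{logH} shows that $N\geq(1-C\eta)\lambda$ somewhere in $[-2\sigma,0]$. By \eqref{mono}, such a bound also holds at $0$. By \eqref{F0}, $\langle Df,f\rangle=(N(0)+O(1))\|f\|^2$, which proves (2).

In case (1), take $U=(u,\nabla u)$. Now $H(t+h-\eta h)\leq C_h\e^{2\lambda h}H(t+\eta h)$, so $N\leq(1+C\eta)\lambda$ somewhere in $[0,\sigma]$. By \eqref{mono}, $(\log H)'\leq2(1+C\eta)\lambda$ on $[-\sigma,0]$. Integrate the resulting lower bound for $H$ over this interval, and put $E_0=\int_K|\nabla u|^2$. For large $\lambda$ we find
$$\int_\Sigma|\nabla u|^2\leq H(0)\leq2(1+C\eta)\lambda\int_K|U|^2\leq2(1+C\eta)\lambda E_0.$$
Rellich's identity for $u$ then gives $\|\partial_\nu u\|^2\leq(1+C\eta)\lambda E_0$. Also, $\|f\|^2\leq C\|u\|_{L^2(K)}\|u\|_{H^1(K)}\leq C\eta E_0$. By \eqref{F0}, it follows that $\|Df\|^2\leq(1+C\eta)\lambda E_0$ and $\langle Df,f\rangle\geq(1-C\eta)E_0$. This proves (1).
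\end{proof}

\subsection{The equilibrium measure}

For $\phi\in C^{1,1}_{loc}(\C^d)$, put
$$\MA_+(\phi)=d!\,(2/\pi)^d\,{\det}_+(\partial_{z_j}\partial_{\bar z_l}\phi)\,\rd V,$$
where $\det_+$ is the product of the positive parts of the eigenvalues. We need the following results of Berman, stated in our normalization.

\begin{thm}[{\cite[Sections 2 and 3]{Be1}}]
\label{berman}
Let $\phi\in C^{1,1}_{loc}(\C^d)$ satisfy $\phi\geq2\log|z|$ for large $|z|$, and let $V_\phi=\sup\{\psi\in\mathcal L:\psi\leq\phi\}$.
\begin{enumerate}
\item $V_\phi$ is a continuous element of $\mathcal L$, and $\MA(V_\phi)=1_{\{V_\phi=\phi\}}\MA_+(\phi)$ is a probability measure.
\item If $p_1,\ldots,p_N$ is an orthonormal basis of the polynomials of degree at most $n$ in $L^2(\e^{-2n\phi}\rd V)$, then $N^{-1}\sum|p_j|^2\e^{-2n\phi}\rd V\to\MA(V_\phi)$ in total variation as $n\to\infty$.
\item For an open set $X$, let $\beta_\lambda(z)$ be the supremum of $|g(z)|^2\e^{-2\lambda\phi(z)}$ over holomorphic $g$ with $\int_X|g|^2\e^{-2\lambda\phi}\rd V\leq1$. As $\lambda\to\infty$, $\lambda^{-d}\beta_\lambda$ is locally uniformly bounded in $X$, and $(\limsup\lambda^{-d}\beta_\lambda)\,\rd V\leq\MA_+(\phi)/d!$.
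\end{enumerate}
\end{thm}

Put $\Theta=1/s_0$. For $-s_0\leq a\leq0$ and $0<s<s_0^2/2$, we use the weights
$$\phi_{a,s}=\chi(\rho),\qquad\chi(t)=\frac{(t-a)_+^2}{2s},$$
and denote their envelopes by $V_{a,s}$. Since $K_a$ is a union of balls of radius $s_0$, we have $V_{K_a}\leq\Theta(\rho-a)_+$. Consequently,
\begin{equation}
\label{env}
V_{K_a}-\Theta^2s/2\leq V_{a,s}\leq V_{K_a},\qquad K_a\subseteq\mathcal C_{a,s}:=\{V_{a,s}=\phi_{a,s}\}\subseteq K_{a+2\Theta s}.
\end{equation}
By the same bound, increasing $\phi_{a,s}$ outside $K_{s_0}$ changes neither $V_{a,s}$ nor $\mathcal C_{a,s}$. When applying Theorem \ref{berman}, we do this so as to make the weight $C^{1,1}_{loc}$.

Use the coordinates $z=y+(a+rs)\nu(y)$, with $y\in\Sigma$ and $r>0$ bounded. The complex Hessian of $\phi_{a,s}$ is $s^{-1}\rho_{z_j}\rho_{\bar z_l}+r\rho_{z_j\bar z_l}$. Its eigenvalues are $(4s)^{-1}+O(1)$ and $r\ell_j(y)/2+O(|a|+s)$. Hence
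\begin{equation}
\label{MAlayer}
\MA_+(\phi_{a,s})=\rd\omega(y)\,\rd(r^d)+O(|a|+s)\,\rd S(y)\,\rd r,
\end{equation}
while $\MA_+(\phi_{a,s})$ vanishes on $K_a$. Define
$$\theta_{a,s}(y):=\max\{r\geq0:y+(a+rs)\nu(y)\in\mathcal C_{a,s}\}\in[0,2\Theta].$$

\begin{prop}
\label{density}
The functions $\theta_{0,s}$ increase to a function $\theta$ as $s\downarrow0$, and $\MA(V_K)=\theta^d\omega$. As $(a,s)\to0$, we have in the coordinates $(y,r)$ that
$$\MA(V_{a,s})\to1_{\{0<r\leq\theta(y)\}}\,\rd\omega(y)\,\rd(r^d)\quad\text{in total variation.}$$
\end{prop}

\begin{proof}
For $c>0$ put $g(x,c)=((x+c)_+^2-c^2)/(2c)$. This function is increasing in $x$ and decreasing in $c$, and
\begin{equation}
\label{gform}
\phi_{a,s}=r\,g(\rho-a-rs,rs)+r^2s/2\qquad\text{for all }r>0.
\end{equation}
Let $a'\leq a$, $s'\leq s$ and $0<r'\leq r$. Put $t=a+rs$ and $t'=a'+r's'\leq t$, and suppose that $y+t\nu(y)\in\mathcal C_{a,s}$. The function
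$$\psi(z)=\frac{r'}r\Big(V_{a,s}\big(z+(t-t')\nu(y)\big)-\frac{r^2s}2\Big)+\frac{r'^2s'}2$$
belongs to $\mathcal L$. As $\rho$ is $1$-Lipschitz,
$$\psi\leq r'g(\rho-t',rs)+r'^2s'/2\leq\phi_{a',s'},$$
with equality at $y+t'\nu(y)$. So this point belongs to $\mathcal C_{a',s'}$.

It follows that $\mathcal C_{a,s}\setminus K_a=\{0<r\leq\theta_{a,s}(y)\}$, and that $\theta_{a,s}$ increases when $a$ or $s$ decreases. By Theorem \ref{berman}(1) and \eqref{MAlayer}, $\int\theta_{a,s}^d\,\rd\omega=1+O(|a|+s)$. Since $\theta_{a,s}\geq\theta_{0,s}\uparrow\theta$, this forces $\theta_{a,s}^d\to\theta^d$ in $L^1(\omega)$, which gives the stated convergence. Finally, $V_{0,s}\to V_K$ uniformly by \eqref{env}, and $\MA$ is weakly continuous under uniform limits \cite{BT}. Hence $\MA(V_K)=\theta^d\omega$.
\end{proof}

Polynomial hulls commute with translations. Hence, for $h\geq0$,
\begin{equation}
\label{hull}
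\hat K_t+\overline B(0,h)\subseteq\hat K_{t+h}.
\end{equation}

\begin{prop}
\label{stable}
Planar obstacles and polynomially convex obstacles are stable, and for them $\Sigma\setminus\hat K_-=\partial\hat K$. For any $K$, the set $K_t$ is stable for all but countably many $t\in(-s_0,s_0)$.
\end{prop}

\begin{proof}
Let $\Sigma_j$ be the closed set of $y\in\Sigma$ for which the open ball $B(y+\nu(y)/j,1/j)$ misses $\hat K$. We first show that $\theta>0$ holds $\omega$-almost everywhere on $\Sigma_j$.

Let $y$ be a density point of $\Sigma_j$ at which all Levi eigenvalues are positive. For $z\in\hat K\setminus K$ near $y$, there is an $x\in\Sigma_j$ at distance $o(|z-y|)$ from the projection of $z$ to $\Sigma$. Since $z$ lies outside the ball at $x$, we have $\rho(z)\leq C|z-x|^2\leq C\rho(z)^2+o(|z-y|^2)$. Thus $\rho(z)\leq o(|z-y|^2)$ on $\hat K$.

For $\kappa$ large, $\rho+\kappa\rho^2$ is strictly plurisubharmonic near $y$. Put
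$$\psi_t=\rho-t+\kappa(\rho-t)^2-c|z-y-t\nu(y)|^2.$$
Choose $c>0$ small, and then $\eta<1/(4\kappa)$ small, so that $\psi_0$ is strictly plurisubharmonic on the closure of $B=B(y,\eta)$ and $\psi_0<-c\eta^2/2$ on $\hat K\cap\partial B$. The function $V_K\geq0$ is a continuous element of $\mathcal L$ by \eqref{env}, and it is positive outside $\hat K$. So for some small $r>0$, the function $w=V_K/r-c\eta^2/2$ exceeds $\psi_0$ on $\partial B$. For small $s$, we therefore obtain an element of $\mathcal L$ by setting
$$\Psi=r\max(\psi_{rs},w)+r^2s/2\ \text{ in }B,\qquad\Psi=rw+r^2s/2\ \text{ outside }B.$$
For small $s$ we have $rw+r^2s/2\leq V_K-\Theta^2s/2\leq\phi_{0,s}$. We also have $x+\kappa x^2\leq g(x,rs)$ for $|x|\leq1/(2\kappa)$. So \eqref{gform} gives $\Psi\leq\phi_{0,s}$, with equality at $y+rs\nu(y)$. Hence $\theta(y)\geq r>0$.

Thus $K$ is stable whenever $\bigcup_j\Sigma_j$ contains almost all of $\Sigma\setminus\hat K_-$. If $K=\hat K$, then $\bigcup_j\Sigma_j=\Sigma$, and $\Sigma\cap\hat K_-=\emptyset$ by \eqref{hull}. If $d=1$, hulls are obtained by filling in holes, so $\Sigma\setminus\hat K_-=\partial\hat K=\bigcup_j\Sigma_j$.

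For general $K$, let $E_t$ be the set of $y\in\Sigma$ with $y+t\nu(y)\notin\bigcup_{t'<t}\hat K_{t'}$. If $y\in E_t$ and $t'<t$, then by \eqref{hull} the open ball $B(y+t\nu(y),t-t')$ misses $\hat K_{t'}$, and $y\in E_{t'}$. So $E_t$ decreases with $t$, and the criterion above applies to $K_{t'}$ whenever the area of $E_t$ is continuous at $t=t'$. A monotone function has only countably many discontinuities.
\end{proof}

\section{Gap continuity and spectral flows}

In this section we prove Theorem \ref{gapthm}, and we express the flow near $\Lambda_q$, up to a bounded error, by a compact operator on $\Fo$. We write $n_-$ for the negative index of a quadratic form. We will use that, for real $\mu\notin\sigma_D$, the trace gives an isomorphism
\begin{equation}
\label{kernels}
\ker(L_\tau-\mu)\cong\ker(M_\Omega(\mu)+\tau).
\end{equation}
This is immediate from the weak formulation of the two problems.

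\subsection{Gap continuity of $L_\tau$ and Theorem \ref{gapthm}}

\begin{proof}[Proof of Theorem \ref{gapthm}]
By compactness, $|\langle\tau f,f\rangle|\leq\delta\|f\|^2_{H^{1/2}}+C_\delta\|f\|^2$ for every $\delta>0$. Hence $\mathfrak q_\tau+c$ is coercive for large $c$. It defines an isomorphism $H^1_A(\Omega)\to H^1_A(\Omega)^*$ that depends affinely and continuously on $\tau\in\Ro$. So $(L_\tau+c)^{-1}$ is locally Lipschitz in $\tau$, and by the resolvent identity so is $(L_\tau-\mu+i)^{-1}$.

For the Fredholm property we follow \cite[Section 2]{GKP}. Let $\tilde L$ be the direct sum of $L_\tau$ and the realization in $K$ with Robin data $-\tau$. The latter has compact resolvent. The form of $\tilde L$ extends that of $L$, so for large $c$
\begin{equation}
\label{resdiff}
(\tilde L+c)^{-1}-(L+c)^{-1}\geq0.
\end{equation}
Functions in the range of this difference solve $(L+c)v=0$ off $\Sigma$, so they are Poisson extensions of their two traces. The difference therefore factors through the inclusion $H^{1/2}\hookrightarrow L^2(\Sigma)$ and is compact. Hence $\sigma_{ess}(L_\tau)=\sigma_L$.

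It remains to prove necessity. Suppose that the mapping is continuous for a vector space topology on a subspace of $\Ro$. Since $-1\notin\sigma(L_0)$, there is a balanced neighborhood $\mathcal O$ of $0$ with $-1\notin\sigma(L_\tau)$ for $\tau\in\mathcal O$. By \eqref{kernels}, $M_\Omega(-1)+t\tau$ is injective for $\tau\in\mathcal O$ and $|t|\leq1$. The form $M_\Omega(-1)$ is an equivalent inner product on $H^{1/2}$. For this inner product, $M_\Omega(-1)^{-1}\tau$ is compact and self-adjoint, and it has no eigenvalue of modulus at least $1$. So its norm is less than $1$. Thus $\mathcal O$ is bounded in $\Ro$, which means that the norm of $\Ro$ is continuous in the given topology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sfcor}]
The first statement follows from Theorem \ref{gapthm}, the convexity of $\Ro$ and the homotopy invariance of the flow \cite{BLP}. For $\mu<\mu'$ in the same gap, homotopy invariance also gives
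\begin{equation}
\label{shift}
\mathrm{sf}(L_{\tau_t}-\mu)-\mathrm{sf}(L_{\tau_t}-\mu')=\mathrm{rank}\,1_{[\mu,\mu')}(L_{\tau_1})-\mathrm{rank}\,1_{[\mu,\mu')}(L_{\tau_0}).
\end{equation}
A positive compact perturbation cannot create eigenvalues that accumulate at the right end of a spectral gap \cite[Theorem 9.4.7]{BS}. Applied to \eqref{resdiff}, this shows that the spectra of $L_{\tau_0}$ and $L_{\tau_1}$ do not accumulate at $\Lambda_q$ from above. The second statement now follows from \eqref{shift}.
\end{proof}

By \eqref{shift}, the flow through a point $\mu\notin\sigma_L$ does not change when $\mu$ is decreased slightly. In all asymptotic statements we may therefore assume that $\mu$ is generic.

\subsection{Reduction to the boundary}

The following formula is a version of Friedlander's counting argument \cite{Fr}. See \cite{LS} for its relation to the Maslov index.

\begin{lem}
\label{index}
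For $\tau\in\Ro$, $\gamma>0$ and real $\mu\notin\sigma_D$,
$$\Sf(\gamma,\mu)=\sum_{0<t\leq\gamma}\dim\ker(L_{\tau+t}-\mu)=n_-(M_\Omega(\mu)+\tau)-n_-(M_\Omega(\mu)+\tau+\gamma).$$
\end{lem}

\begin{proof}
The family $L_{\tau+t}$ is analytic of type (B), see \cite[Chapter VII]{Ka}. An eigenvalue branch with normalized eigenfunction $v$ has derivative $\|\gamma_\Sigma v\|^2$. At the value $\mu\notin\sigma_D$ this is positive, which gives the first equality. By \eqref{kernels}, the sum counts the eigenvalues in $[-\gamma,0)$ of $M_\Omega(\mu)+\tau$. This operator is bounded from below and has discrete spectrum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixedmu}]
Use Lemma \ref{index} and \eqref{dtn}, which is uniform near $\mu$. They show that $\Sf(\gamma,\mu)$ is bounded. They also show that the negative of the flow along the decreasing path lies between $n_-(D_0-\gamma+C)-C$ and $n_-(D_0-\gamma-C)+C$. Now apply the sharp Weyl law \cite[Chapter 29]{Ho} to $D_0$.
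\end{proof}

Near a Landau level, both indices in Lemma \ref{index} are large, and we have to cancel their common part. In the notation of Lemma \ref{model}, put
$$R_t=\frac{t-D}{t+D},\qquad\No(t)=\#\{\text{eigenvalues of }\sign(\epsilon)\,Y^*R_tY\text{ greater than }|\epsilon|\}.$$

\begin{prop}
\label{reduction}
Let $\tau$ be bounded on $L^2(\Sigma)$. There are constants $C_1,C_2$ with the following property. For generic $\mu=\Lambda_q+\epsilon$ with $|\epsilon|\leq b$, and for $\gamma\geq3C_1$, there is a $c\in[C_1,2C_1]$ such that
\begin{align*}
\Sf(\gamma,\mu)&\geq\sign(\epsilon)\big(\No(\gamma-c)-\No(c)\big)-C_2,\\
\Sf(\gamma,\mu)&\leq\sign(\epsilon)\big(\No(\gamma+c)-\No(-c)\big)+C_2.
\end{align*}
If $\epsilon>0$, then $\No(\pm c)\leq C_2$.
\end{prop}

\begin{proof}
By Lemma \ref{model}, for $C_1$ large, $c\geq C_1$ and all real $t$,
$$n_-(\tilde M+t+c)-C\leq n_-(M_\Omega(\mu)+\tau+t)\leq n_-(\tilde M+t-c)+C.$$
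Both $D$ and $\tilde M$ have discrete spectrum. Choose $c$ so that $D+t$ and $\tilde M+t$ are invertible for $t\in\{\pm c,\gamma\pm c\}$. For these $t$, put $T=(D+t)/(2D)$. Then $n_-(T)$ is uniformly bounded, and
$$n_-(\tilde M+t)=n_-(T+YZ^{-1}Y^*),\qquad Z+Y^*T^{-1}Y=\epsilon-Y^*R_tY.$$

If $\epsilon<0$, then $Z<0$. The two Schur complements of $\left(\begin{smallmatrix}T&Y\\Y^*&-Z\end{smallmatrix}\right)$ give
$$n_-(\tilde M+t)=n_-(T)+\No(t).$$

If $\epsilon>0$, then $n_-(Z)$ is finite. The form $T\oplus Z^{-1}$ restricts to the invertible form $T+YZ^{-1}Y^*$ on the graph of $Y^*$. The orthogonal complement of the graph with respect to $T\oplus Z^{-1}$ is $\{(-T^{-1}Yp,Zp):p\in\Fo\}$, and there the form equals $Z+Y^*T^{-1}Y$. Hence
$$n_-(\tilde M+t)=n_-(T)+n_-(Z)-\No(t).$$
The term $n_-(Z)$ does not depend on $t$, so it cancels in Lemma \ref{index}. This proves both inequalities. The last claim holds because $R_{\pm c}$ has a bounded number of positive eigenvalues.
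\end{proof}

For $\lambda,t>0$ one has $\lambda-\lambda^2/t\leq2\lambda\frac{t-\lambda}{t+\lambda}\leq t-\lambda$. With $f=Wp$, this gives
\begin{equation}
\label{sandwich}
\langle Df,f\rangle-t^{-1}\|Df\|^2\leq\langle R_tYp,Yp\rangle\leq t\|f\|^2-\langle Df,f\rangle.
\end{equation}
Since $\|Yp\|^2=2\langle Df,f\rangle$, we conclude for $\delta\in(0,1)$ that
\begin{equation}
\label{signs}
\begin{aligned}
\langle R_tYp,Yp\rangle&\geq\tfrac\delta2\|Yp\|^2&&\text{if $p$ is $(1-\delta)t$-low},\\
\langle R_tYp,Yp\rangle&\leq-\tfrac\delta2\|Yp\|^2&&\text{if $p$ is $(1-\delta)^{-1}t$-high}.
\end{aligned}
\end{equation}

\section{Asymptotics of the spectral flow}

In view of the previous section, it remains to count low and high elements of $\Fo$. Let $\Po_n\subseteq\Fo$ consist of the polynomial maps of degree at most $n$, so that $\dim\Po_n\sim m_qn^d/d!$. Put
$$\Phi(r)=\int_\Sigma\min(r,\theta)^d\,\rd\omega.$$
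This function is continuous, positive for $r>0$, and equal to $1$ for $r\geq2\Theta$. Moreover, $r^{-d}\Phi(r)\to\omega(\{\theta>0\})$ as $r\to0$.

\subsection{Counting low and high frequencies}

\begin{prop}
\label{split}
Fix $r>0$. As $n\to\infty$, the space $\Po_n\cap\Fo_0$ contains a subspace of $rn$-low elements of dimension at least $(\Phi(r)-o(1))\dim\Po_n$, and a subspace of $rn$-high elements of dimension at least $(1-\Phi(r)-o(1))\dim\Po_n$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1/2)$, and take $\sigma$ and $\Fo_\delta$ from Lemma \ref{freq}. Let $s$ be small compared with $\sigma$, and put $h=\delta rs$. For the first subspace, take $a=0$ and $X=K_{rs}$. For the second, we may assume $r<2\Theta$, and we take $a=-3\Theta s$ and $X=\{a+rs\leq\rho\leq a+2\Theta s\}$. By Proposition \ref{density}, $\MA(V_{a,s})(X)$ tends to $\Phi(r)$ and to $1-\Phi(r)$, respectively, as $s\to0$.

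Put $\phi=\phi_{a,s}$ and give $\Po_n$ the norm of $L^2(\e^{-2n\phi}\rd V)$. The compression of $1_X$ to $\Po_n$ has its eigenvalues in $[0,1]$. By Theorem \ref{berman}(2), its trace is $(\MA(V_{a,s})(X)+o(1))\dim\Po_n$. So its spectral subspace $\Vo$ for $[1/n,1]$ satisfies
$$\dim\Vo\geq\big(\MA(V_{a,s})(X)-o(1)\big)\dim\Po_n.$$

Let $p\in\Vo\cap\Fo_\delta$, and let $z_*$ maximize $|p|\e^{-n\phi}$ on $X$. The mean value inequality on balls of radius $1/n$ gives
$$\sup_{K_{s_0}}|p|\e^{-n\phi}\leq C_sn^{d+1}|p(z_*)|\e^{-n\phi(z_*)}.$$
With $t_*=\max(\rho(z_*),a)$, it follows that
$$\|p\|_t\leq C_sn^{d+1}\e^{n(\chi(t)-\chi(t_*))}\|p\|_{t_*},\qquad|t|\leq s_0.$$

In the first case, $0\leq t_*\leq rs$, so $\chi(t_*+h)-\chi(t_*)\leq(1+\delta/2)rh$. For large $n$, Lemma \ref{freq}(1) applies at $t=t_*$ with $\lambda=(1+\delta)rn$. Hence $p$ is $(1+\delta)^2rn$-low.

In the second case, $\chi(t_*)-\chi(t_*-h)\geq(1-\delta/2)rh$ and $t_*-h\in[-\sigma,-2h]$. For large $n$, Lemma \ref{freq}(2) applies at $t=t_*-h$ with $\lambda=(1-\delta)rn$. Hence $p$ is $(1-\delta)^2rn$-high.

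Apply these conclusions with $r$ replaced by $(1\pm\delta)^{-2}r$, and let $n\to\infty$, $s\to0$ and $\delta\to0$, in this order. The proposition follows from the continuity of $\Phi$.
\end{proof}

Without a bound on the degree, the polynomial hull takes over the role of $\theta$.

\begin{prop}
\label{upper}
If a subspace $\Vo\subseteq\Fo$ contains no non-zero $t$-high element, then
$$\dim\Vo\leq\frac{m_q}{d!}\big(\omega(\Sigma\setminus\hat K_-)+o(1)\big)t^d\quad\text{as }t\to\infty.$$
\end{prop}

\begin{proof}
Fix $\delta\in(0,1/3)$ and put $\lambda=t/(1-\delta)$. Take $\sigma$ and $\Fo_\delta$ from Lemma \ref{freq}. We may assume that $\Vo$ is a finite-dimensional subspace of $\Fo_\delta$. For small $s\leq\sigma/3$, put
$$a=-3s,\quad h=\delta s,\quad\phi=\phi_{a,s},\quad X=K_{a+2s},\quad X'=K_{a+(1+3\delta)s}.$$
Give $\Vo$ the norm of $L^2(X,\e^{-2\lambda\phi}\rd V)$, and let $\beta=\sum_j|p_j|^2\e^{-2\lambda\phi}$ for an orthonormal basis. Then $\dim\Vo=\int_X\beta$. Since evaluation at a point has rank at most $m_q$, we have $\beta\leq m_q\sup|p|^2\e^{-2\lambda\phi}$, the supremum being over unit vectors $p\in\Vo$. For such $p$ and large $\lambda$, the mean value inequality gives
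$$\|p\|_x\leq C_s\lambda^d\e^{\lambda\chi(x)},\qquad a\leq x\leq a+2s-h.$$

Let $z\in X\setminus X'$ and $x=\rho(z)$. As $p$ is not $(1-\delta)\lambda$-high, Lemma \ref{freq}(2) shows that $|p(z)|\leq\e^{\lambda h}\|p\|_{x-h}$. Also, $\chi(x)-\chi(x-h)\geq(1+2\delta)h$. Hence $\beta\to0$ uniformly on $X\setminus X'$.

If $z\in X'\cap\hat K_a$ and $z\notin K_a$, then $|p(z)|\leq\|p\|_a\leq C_s\lambda^d$ and $\phi(z)>0$. So $\beta(z)\to0$ at these points as well. Theorem \ref{berman}(3) and Fatou's lemma now give
$$\limsup_{\lambda\to\infty}\lambda^{-d}\dim\Vo\leq\frac{m_q}{d!}\,\MA_+(\phi)(X'\setminus\hat K_a).$$
If $y\in\Sigma\cap\hat K_-$, then by \eqref{hull} the segment from $y$ to $y+a\nu(y)$ lies in $\hat K_a$ for all small $s$. By \eqref{MAlayer} and dominated convergence,
$$\limsup_{s\to0}\MA_+(\phi)(X'\setminus\hat K_a)\leq(1+3\delta)^d\,\omega(\Sigma\setminus\hat K_-).$$
Finally, let $\delta\to0$.
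\end{proof}

\subsection{The flow near a Landau level}

The threshold $|\epsilon|$ in the definition of $\No(t)$ acts as a cut-off at degree $k$. This is the mechanism behind the cluster asymptotics of \cite{RW,MR}. We need it for indefinite forms.

\begin{lem}
\label{cutoff}
Fix $\delta\in(0,1)$ and $\eta>0$, and put $k_\pm=\lfloor(1\pm\delta)k\rfloor$. Let $R$ be self-adjoint on $L^2(\Sigma)$ with $\|R\|\leq2$, and let $N_R$ be the number of eigenvalues of $Y^*RY$ greater than $|\epsilon|$. For small $|\epsilon|$, independently of $R$, the following holds.
\begin{enumerate}
\item If $\Vo\subseteq\Po_{k_-}\cap\Fo_0$ and $R\geq\eta$ as a form on $Y\Vo$, then $N_R\geq\dim\Vo$.
\item If $\Vo\subseteq\Po_{k_+}$ and $R\leq-\eta$ as a form on $Y\Vo$, then $N_R\leq\dim\Po_{k_+}-\dim\Vo$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a closed ball in the interior of $K$. For $p\in\Po_n$ we have $|p(z)|\leq C^n(1+|z|)^n\sup_B|p|$. If also $p\in\Fo_0$, then $\sup_B|p|\leq C\|Yp\|$ by \eqref{Jdef} and \eqref{F0}. Integrating against the Gaussian, we get
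$$\|Yp\|^2\geq(Cn)^{-n}\|p\|^2_\Fo,\qquad p\in\Po_n\cap\Fo_0.$$
For $p\perp\Po_n$, expansion in monomials gives $|p(z)|^2\leq C\|p\|_\Fo^2\sum_{j>n}(b|z|^2/2)^j/j!$. Hence
$$\|Yp\|^2\leq(C/n)^n\|p\|_\Fo^2,\qquad p\perp\Po_n.$$
For $n=k_\pm$, both factors are $|\epsilon|^{1\pm\delta+o(1)}$. The first estimate proves (1). For (2), let $p\in\Vo$ and $p'\perp\Po_{k_+}$. Then
$$\langle RY(p+p'),Y(p+p')\rangle\leq(2+4/\eta)\|Yp'\|^2\leq|\epsilon|\,\|p+p'\|_\Fo^2,$$
and the min-max principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transthm}]
The main term of \eqref{translaw} is $P\,\Phi(\gamma/k)$, where $P=m_qk^d/d!$. Passing to subsequences, we may assume that $\epsilon$ has a fixed sign and that $\gamma/k\to r\in[0,\infty]$. Let $t=\gamma\pm c$, with $c$ from Proposition \ref{reduction}.

Suppose first that $r>0$. Choose $0<r_1<r<r_2$, and then $\delta$ small. For $n=k_\pm$, Proposition \ref{split} gives a subspace of $\Po_n\cap\Fo_0$ of $r_1n$-low elements, and one of $r_2n$-high elements. If $r=\infty$, we omit $r_2$ and take the second subspace to be $0$. By \eqref{signs}, $R_t\geq\delta/2$ on the image of the first subspace under $Y$, and $R_t\leq-\delta/2$ on the image of the second. Apply Lemma \ref{cutoff} to $R=\sign(\epsilon)R_t$, and let $\delta\to0$ and $r_1,r_2\to r$. The result is
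$$\No(t)/P\to\Phi(r)\ \text{ if }\epsilon>0,\qquad\No(t)/P\to1-\Phi(r)\ \text{ if }\epsilon<0.$$
After a change of bounded rank, $-R_{\pm c}$ lies between $1/2$ and $2$. So for $\epsilon<0$, Lemma \ref{cutoff} also gives $\No(\pm c)/P\to1$. For both signs, Proposition \ref{reduction} now yields $\Sf(\gamma,\Lambda_q+\epsilon)/P\to\Phi(r)>0$. This proves \eqref{translaw} when $r>0$, and in particular in case (1).

Suppose now that $r=0$ and $\epsilon>0$. Fix $r_1>0$ and $\delta\in(0,1)$, and put $n=\lfloor(1-\delta)t/r_1\rfloor$. Eventually $n\leq k_-$. Proposition \ref{split}, \eqref{signs} and Lemma \ref{cutoff}(1) give $\No(t)\geq(\Phi(r_1)-o(1))\dim\Po_n$. We then let $\delta\to0$ and $r_1\to0$. On the other hand, by \eqref{sandwich}, a subspace on which $Y^*R_tY$ is positive definite contains no non-zero $t$-high element, so Proposition \ref{upper} bounds $\No(t)$ from above. By Proposition \ref{reduction}, for every $K$,
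\begin{equation}
\label{twosided}
\omega(\{\theta>0\})-o(1)\leq\frac{\Sf(\gamma,\Lambda_q+\epsilon)}{m_q\gamma^d/d!}\leq\omega(\Sigma\setminus\hat K_-)+o(1).
\end{equation}
If $K$ is stable, then $\omega(\Sigma\setminus\hat K_-)\leq\omega(\{\theta>0\})$, so the two bounds agree. Since $(k/\gamma)^d\Phi(\gamma/k)\to\omega(\{\theta>0\})$, this completes case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{levelthm}]
For each $\gamma$, choose a generic $\Lambda_q+\epsilon>\Lambda_q$ so close to $\Lambda_q$ that $k\geq\gamma^2$ and $\Sf(\gamma,\Lambda_q+\epsilon)=\Sf(\gamma,\Lambda_q)$. Then \eqref{twosided} gives \eqref{levelbounds}. The lower bound is positive because $\int\theta^d\,\rd\omega=1$. The statements on stability are contained in Proposition \ref{stable}. The remainder estimate for $d=1$ is proved in the next subsection.
\end{proof}

\subsection{Calculations in the plane and on the ball}

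\begin{prop}
If $d=1$ and $\Gamma=\partial\hat K$, then $\Sf(\gamma,\Lambda_q)=\mathrm{length}(\Gamma)\,\gamma/2\pi+O(1)$.
\end{prop}

\begin{proof}
The set $\hat K$ is a finite disjoint union of closed smooth Jordan domains. Parametrize each component of $\Gamma$ by arc length, positively oriented in the $z$-plane. Let $\Pi$ be the orthogonal projection in $L^2(\Sigma)$ onto the functions that vanish off $\Gamma$ and have only non-negative Fourier modes on each component. It commutes with $D_0$, and the restriction of $D_0$ to its range has $\mathrm{length}(\Gamma)\,t/2\pi+O(1)$ eigenvalues below $t$.

The Cauchy projection $\mathcal C$ on $\Gamma$ differs from $\Pi$ by a smoothing operator, and polynomials are dense in $\mathcal CH^s(\Gamma)$. By \eqref{Jdef}, $Wp|_\Gamma=T(p|_\Gamma)$, where $T$ is an ordinary differential operator of order $q-1$ with nowhere vanishing leading coefficient. The commutator $[\Pi,T]$ is smoothing. Therefore $\Pi W:\mathcal CH^{s+q-1}(\Gamma)\to\Pi H^s$ is Fredholm for every $s$, and its kernel consists of smooth functions. The operator $(1-\Pi)W$ is smoothing on these spaces; on $\Sigma\setminus\Gamma$ this follows from Cauchy's formula.

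Taking $s=\pm1$, we see that the closure of $W\Fo$ in $H^1$ contains, with finite codimension, a graph
$$\{f=g+Gg:g\in\mathcal H\},\qquad\Pi G=0,\quad\|Gg\|_{H^1}\leq C\|g\|_{H^{-1}},$$
where $\mathcal H$ is closed and of finite codimension in $\Pi H^1$. On this graph, \eqref{Dprop} gives for $t\geq1$
\begin{align*}
t\|f\|^2-\langle Df,f\rangle&\leq(t+C)\big(\|g\|^2+C\|g\|_{H^{-1}}^2\big)-\langle D_0g,g\rangle,\\
t\langle Df,f\rangle-\|Df\|^2&\geq t\langle D_0g,g\rangle-(1+t^{-1})\|D_0g\|^2-Ct\|g\|^2.
\end{align*}
Let $C'$ be a large constant. The first expression is non-positive if the $D_0$-spectrum of $g$ lies in $[t+C',\infty)$. By \eqref{sandwich}, $\No(t)\leq\mathrm{length}(\Gamma)\,t/2\pi+O(1)$ for all $\epsilon>0$.

The second expression is at least $t\|g\|^2$ if the spectrum of $g$ lies in $[C',t-C']$. Approximate this finite-dimensional part of the graph in $H^1$ by a subspace of $W\Fo$. Positivity persists, uniformly in $D$. By \eqref{sandwich}, $\No(t)\geq\mathrm{length}(\Gamma)\,t/2\pi-O(1)$ once $\epsilon>0$ is small enough, locally uniformly in $t$. Proposition \ref{reduction} finishes the proof.
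\end{proof}

\begin{remark}
\label{ball}
Let $K$ be the unit ball and $\tau=0$. If $p$ is a homogeneous holomorphic polynomial of degree $n$, then $u=p\,\e^{-b|z|^2/4}$ satisfies
$$\mathfrak q_t[u]-\Lambda_1\|u\|^2_{L^2(\Omega)}=(t-n+b/2)\|\gamma_\Sigma u\|^2,$$
and $u\in\ker(L_t-\Lambda_1)$ for $t=n-b/2$. These crossings number $\gamma^d/d!+O(\gamma^{d-1})$ for $t\in[0,\gamma]$. This agrees with Theorem \ref{levelthm}, since $\omega(\Sigma)=1$.

Now fix $\gamma>0$ and let $n>\gamma+b/2$. The functions $p(z)v(|z|)$, with $p$ as above, span a reducing subspace for $L_\gamma$. By the displayed formula, $L_\gamma$ has an eigenvalue $\mu_n<\Lambda_1$ in this subspace, of multiplicity at least $\binom{n+d-1}{d-1}$. The spectrum below $\Lambda_1$ is discrete, so $\mu_n\to\Lambda_1$. Lemma \ref{index} gives $\Sf(\gamma,\mu_n)\geq\binom{n+d-1}{d-1}$. For $d\geq2$, the flow is therefore unbounded as $\mu\uparrow\Lambda_1$ with $\gamma$ fixed. So the flow through a Landau level has to be defined from above, and Theorem \ref{transthm}(2) fails for $\epsilon<0$.
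\end{remark}

\end{document}
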